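\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}

\begin{document}
\title{On the Dimension of Diffusion Limited Deposition.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a columnar version of \emph{diffusion limited aggregation} which keeps the geometry of $\Z^d$. Columns stand on random seeds in a hyperplane. Simple random walks arrive from infinity, and a walk which hits the tip of a column makes that column one unit taller.

We prove that for every $d\ge3$ the deposit has dimension $d-1$, the value suggested by mean-field theory. Suppose that $t$ walks per site have been sent, so that a compact deposit would have height of order $t$. When $d\ge4$, all but a fraction $O(a^\chi)$ of the walks have stuck at heights between $\exp(t^a)$ and $\exp(Ct)$, for any $a>0$. When $d\ge3$, the density of the deposit is $z^{-1+o(1)}$ at some height $z\ge\exp(t^{1/4})$.

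The proof rests on an entropy estimate: a single tall column is nearly invisible to the others, although the number of walks it takes from them grows exponentially in time.
\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
In diffusion limited aggregation (DLA) \cite{WS}, random walks come from infinity one by one and stick where they first touch a cluster. The central conjecture is that a cluster of $n$ sites in $\Z^d$ has radius $n^{1/\bar d}$ with $\bar d<d$. Kesten \cite{K1,K2} bounded $\bar d$ from below. In the other direction, Dembo and Junge \cite{DJ} recently proved that the cluster is not a full ball, and they list the divergence of $\mathrm{Radius}/n^{1/d}$ as open. The mean-field equations of DLA have a solution whose density decays as the inverse of the distance, which suggests $\bar d=d-1$ \cite{BNW}.

Arms are known to form on some graphs with no Euclidean geometry, such as weighted trees \cite{BPP} and cylinders over a rapidly mixing base \cite{BY}. Asselah, Cirillo, Scoppola and Scoppola \cite{ACSS} simplify the cylinder model twice: they forbid lateral growth, and they take a complete graph on $N$ vertices as the base. They show that a column of height $N^\chi$ appears after order $N/\log N$ walks. Their starting question is why diffusive reinforcement should be strong enough to lower the dimension.

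In their setting one lucky column is enough. On a large Euclidean base, lucky columns appear everywhere and screen one another. One has to show that this competition never settles into an array of columns advancing together, whatever the spacing of the array. The dynamics is not monotone, since speeding up a column slows down its neighbours and thereby helps theirs. We solve this problem for a columnar model on $\Z^d$, $d\ge3$, and find its dimension.

\paragraph{Model.}
Let $\T=(\Z/L\Z)^{d-1}$ and $N=|\T|$. Our graph is the half-cylinder $\T\times\N$ with its nearest-neighbour edges, and $\T\times\{0\}$ is the \emph{ground}. A configuration is a family of heights $\sigma\in\N^\T$. Column $x$ is \emph{empty} if $\sigma_x=0$. Otherwise its \emph{tip} is the site $(x,\sigma_x)$. The initial heights are independent Bernoulli variables with a fixed parameter $p\in(0,1)$.

An \emph{explorer} is a simple random walk started uniformly on a level above all tips. It stops when it first hits a tip or the ground. If it stops at the tip of column $x$, then $\sigma_x$ increases by one. If it stops on the ground, it is lost. The sides of the columns neither absorb nor reflect. Explorers are sent at the times of a Poisson process of rate $N$, and each walk is instantaneous. Thus the time $t$ is the mean number of explorers per site.

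This differs from \cite{ACSS}, where an explorer hitting any part of a column is carried to its top. Here particles stay where they land.

\paragraph{Definitions and notation.}
Let $K_t(H)$ be the expected number, divided by $N$, of explorers sent before time $t$ which stop at height at most $H$. Lost explorers are included, and $K_t(\infty)=t$.

A deposit of dimension $\bar d$ has about $z^{\bar d}$ particles in a cube of side $z$ standing on the ground, that is, $z^{\bar d-d+1}$ particles per site. So $\bar d$ is read from
\[
\text{height at time }t\ \approx\ t^{1/(\bar d-d+1)}.
\]
A compact deposit has height of order $t$, and $\bar d=d-1$ means that the height grows faster than every power of $t$.

We write $\Delta f(y)=\sum_{w\sim y}(f(w)-f(y))$. Let $G_0$ be the Green function of $\Z^d$, normalized by $-\Delta G_0=\mathbf 1_{\{0\}}$, and put $\lambda=1/G_0(0)$. Note that $\lambda\le2d$. Constants $c,C,\chi$ are positive and depend only on $d$ and $p$. Throughout, $t$ is larger than a constant and $L$ is large enough depending on $t$. In other words, the substrate is taken to infinity first.

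\paragraph{Main Results.}
The first theorem locates almost all of the mass.

\begin{theorem}\label{t:main}
Let $d\ge4$. There are $C$ and $\chi$ such that, for all $H\ge t$,
\[
\frac{K_t(H)}{t}\le C\Big(\frac{\log\log H}{\log t}\Big)^{\chi}.
\]
\end{theorem}

For every $A$, the fraction of explorers stopping below height $t^A$ therefore tends to zero. The fraction stopping below $\exp(t^a)$ is at most $Ca^\chi$. Also, the deposit has vanishing density at the height a compact deposit would reach: for $\varepsilon\in(0,1)$ we have $P(\sigma_0(t)\ge\varepsilon t)\le(1+K_t(t))/(\varepsilon t)\to0$.

The second theorem includes three dimensions.

\begin{theorem}\label{t:three}
Let $d\ge3$. There is $c>0$ such that $t-K_t(\exp(t^{1/4}))\ge c$. Moreover, there is a height $z\ge\exp(t^{1/4})$ such that
\[
\frac{c}{tz}\le P(\sigma_0(t)\ge z)\le\frac{2t}{z}.
\]
\end{theorem}

Since $t\le(\log z)^4$, a cube of side $z$ on the ground contains on average $z^{d-1+o(1)}$ particles, and $z^{d-2+o(1)}$ columns reach its top. The opposite bound on the height is elementary.

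\begin{proposition}\label{p:upper}
Let $d\ge3$. Then $t-K_t(e^{2\lambda t})\le Ce^{-t}$.
\end{proposition}

These results do not settle the conjecture for DLA itself, since our columns do not branch. The method does not cover $d=2$, and Theorem~\ref{t:main} uses $p<1$ in an essential way. We expect the typical height to be $e^{(\lambda+o(1))t}$, and we prove only a stretched exponential lower bound.

\paragraph{Related Models.}
DLA without branching was studied by Rossi \cite{R}, Cates \cite{C}, and Krug, Kassner, Meakin and Family \cite{KKMF}, through simulations and continuum approximations, with reflecting or absorbing sides. When the sides do not absorb, the continuum approximation points to a density decaying as the inverse of the height. Our model is a lattice version of that approximation, in which the field sees only the tips. Deterministic systems of finitely many planar needles are analysed in \cite{CM}. We know of no earlier rigorous determination of the dimension for a deposit of this kind on an infinite Euclidean substrate.

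Bounding a column by a pure birth chain, and following one lucky column, are ideas used in \cite{ACSS}. Comparing a system with the same system deprived of one element is the cavity method of statistical physics \cite{MPV}. Playing a tilted line of growth against a first moment is reminiscent of spine arguments for branching processes \cite{LPP}. The new ingredients are Lemma~\ref{l:inv} and the recursion over ranges of heights in Section~\ref{s:proof}.

\paragraph{Plan.}
Section~\ref{s:tools} states three deterministic estimates and sketches the argument. Section~\ref{s:yule} compares columns with Yule processes and proves Proposition~\ref{p:upper}. The deterministic estimates are proved in Section~\ref{s:unit}. In Section~\ref{s:col} we grow a tagged column, and in Section~\ref{s:proof} we prove the two theorems.

\section{Key Tools and Sketch.}\label{s:tools}

Let $z(y)$ be the height of a site $y$. Let $G$ be the Green function of the half-cylinder: $G(\cdot,v)$ is bounded, vanishes on the ground, and satisfies $-\Delta G(\cdot,v)=\mathbf 1_{\{v\}}$ above it. For a finite set $S$ above the ground, let $T_S$ be the time at which a simple random walk $X$ hits $S$ or the ground. Define
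\[
u_S(y)=z(y)-E_y\big[z(X_{T_S})\big],\qquad a^S_v=\sum_{w\sim v}u_S(w)\quad(v\in S).
\]
We call $u_S$ the \emph{field}. When $S$ is the set of tips we drop it from the notation, and write $a_x$ for the value at the tip of column $x$, with $a_x=0$ if the column is empty.

\begin{lemma}\label{l:rates}
If the absorbing set is $S$, explorers stop at $v\in S$ at rate $a^S_v$. Moreover, for an integer constant $b$,
\begin{equation}\label{e:rep}
0\le u_S=z-\sum_{v\in S}a^S_v\,G(\cdot,v),\qquad a^S_v\le\lambda\,(z(v)+b).
\end{equation}
\end{lemma}

Next we bound the field above the origin from below, at all heights at once. Set
\[
k(x,h)=\sup_{z\ge1}\frac{G((0,z),(x,h))}{z}.
\]
Given levels $1\le\Lambda\le H'$, define
\begin{equation}\label{e:W}
W=\sum_{x:\,\sigma_x>\Lambda}a_x\,k(x,\sigma_x),\qquad
W'=\sum_{x:\,\Lambda<\sigma_x\le H'}a_x\,k(x,\sigma_x),
\end{equation}
\[
J(x)=1-\sum_{x':\,\sigma_{x'}>H'}a_{x'}\,G\big((x,1),(x',\sigma_{x'})\big).
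\]
One should think of $J(x)$ as the local flux let through by the tips above $H'$.

\begin{lemma}\label{l:field}
We have $\sum_xk(x,h)\le C$ for all $h\ge1$. Also $0\le J\le1$ and $|J(x)-J(x')|\le C|x-x'|/H'$. The average of $J$ over $\T$ is the probability that an explorer stops at height at most $H'$. Finally,
\begin{align}
\frac{u(0,z)}z&\ge1-\frac\Lambda z-W&&\text{for }z\ge1,\label{e:f1}\\
\frac{u(0,z)}z&\ge J(0)-\frac\Lambda z-W'-\frac{Cz}{H'}&&\text{for }1\le z\le H'/2.\label{e:f2}
\end{align}
\end{lemma}

The main estimate measures how much one extra tip disturbs the others. Let $\Psi(a,a')=a\log(a/a')-a+a'$. This is the entropy cost, per unit time, of running at rate $a$ a Poisson clock whose true rate is $a'$. Call $\{x:|x|_\infty\le1\}$ the \emph{central block}.

\begin{lemma}\label{l:inv}
Let $S$ be the set of tips of a configuration in which the central block is empty. Let $y=(0,Z)$ with $1\le Z\le2e^{dt}$, and put
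\[
r=a_y^{S\cup\{y\}},\qquad
\cR=\sum_{v\in S}\Psi\big(a^S_v,a_v^{S\cup\{y\}}\big),\qquad
\delta=1-\frac{u_S(y)}Z,
\]
\[
D=\sum_{v\in S,\ |v-y|\le3Z/4}a^S_v\,|v-y|^{4-2d}.
\]
Then $r\ge\lambda(1-\frac1{2dt})\,u_S(y)$ and $\cR\le Cr$. If $Z$ is larger than a constant, then
\begin{align}
\cR&\le CZ^{2-d}\,r+CD,\label{e:R1}\\
\cR&\le(0.98+C\delta)\,\frac rZ+CD.\label{e:R2}
\end{align}
\end{lemma}

No assumption is made on the arrangement of the other tips outside the central block. What matters in \eqref{e:R2} is that $0.98<1$.

\paragraph{Sketch.}
An unscreened tip at height $Z$ grows at rate about $\lambda Z$, and no tip grows faster. A column given an early lead which is a power of $\log H$ therefore stays ahead of its neighbours up to height $H$. The logarithm of the probability of such a lead is also of the order of a power of $\log H$.

This column cannot go much further. Since $E\sigma_0(t)\le1+t$, it is unlikely to reach a height $Z^*$ when $\log Z^*$ is a large power of $\log H$. So it must be screened, at almost all times, by other tips in the range of heights between $H$ and some $H'>Z^*$. If these tips were part of a \emph{typical} deposit, they would capture a fixed proportion of the explorers that get below $H'$. Repeating this over many ranges would prove Theorem~\ref{t:main}.

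The difficulty is that the deposit around a lucky column need not be typical. The column takes about $\lambda Z$ explorers per unit time from the others. However, this loss is spread over an area $Z^{d-1}$, so the other rates change by a relative amount $Z^{2-d}$. Entropy is quadratic in that amount, and forcing the others to ignore the lucky column costs only $Z^{3-d}$ per unit time. For $d\ge4$ this is integrable. For $d=3$ it is of the same order as the growth rate of $\log Z$, and \eqref{e:R2} says that the constant is on the right side.

\section{Comparison with Yule Processes}\label{s:yule}

Call column $x$ \emph{$w$-fast} if $\sigma_x(s)>we^{\lambda s}$ for some $s\ge0$.

\begin{lemma}\label{l:yule}
For all $w,s\ge0$,
\[
P(0\text{ is $w$-fast})\le Ce^{-w/2},\qquad
E[\sigma_0(s);\,0\text{ is $w$-fast}]\le Ce^{\lambda s-w/4}.
\]
For $s\le1$ we have $E[\sigma_0(s)^2;\,\sigma_0(s)\ge2]\le Cs$.
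\end{lemma}

\begin{proof}
By \eqref{e:rep}, $\sigma_0+b$ can be coupled to stay below a Yule process $Y$ of rate $\lambda$ started from $1+b$. The martingale $e^{-\lambda s}Y_s$ converges in $L^2$ to a Gamma variable $\Gamma$ with $Ee^{\Gamma/2}=2^{1+b}$. Doob's inequality gives the first bound. The second follows by Cauchy--Schwarz, since $EY_s^2\le Ce^{2\lambda s}$. For the third, $Y$ jumps before time $s$ with probability at most $Cs$, and its second moment given this event is bounded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:upper}]
An explorer stopping above $e^{2\lambda t}$ before time $t$ is added to an $e^{\lambda t}$-fast column. Apply the second bound of Lemma~\ref{l:yule}.
\end{proof}

From now on $H$ satisfies
\begin{equation}\label{e:H}
t^{2d}\le H\le\exp(t^{1/4}),
\end{equation}
and we put
\[
\ell=\log H,\qquad\Lambda(s)=\min\{H,\,8\ell e^{\lambda s}\}.
\]
Let $s_0\le\ell/\lambda$ be the time at which $\Lambda$ reaches $H$. A column is \emph{tall at time $s$} if $\sigma_x(s)>\Lambda(s)$. Given $H'\ge H$, let $W_s$ and $W'_s$ be the sums \eqref{e:W} for the configuration $\sigma(s)$ and the level $\Lambda(s)$.

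\begin{lemma}\label{l:tall}
A given column is tall at some time before $t$ with probability at most $Ct/H$. The expected number of jumps it makes before $t$ while tall is at most $t-K_t(H)+C/H$. Moreover,
\[
E\int_0^{s_0}W_s\,ds\le\frac CH,\qquad
E\int_0^tW_s\,ds\le C\big(t-K_t(H)\big)+\frac CH,
\]
\[
E\int_0^tW'_s\,ds\le C\big(K_t(H')-K_t(H)\big)+\frac CH.
\]
\end{lemma}

\begin{proof}
A column which is tall before $s_0$ is $8\ell$-fast. By Lemma~\ref{l:yule} this has probability at most $CH^{-4}$, and the expected number of its jumps before $s_0$ on this event is at most $C/H$. After $s_0$, tall means higher than $H$. Since $E\sigma_0(t)\le1+t$, the first two claims follow.

For a set of heights $I$, translation invariance and Lemma~\ref{l:field} give
\[
E\sum_{x:\,\sigma_x\in I}a_xk(x,\sigma_x)=\sum_{h\in I}E[a_0;\sigma_0=h]\sum_xk(x,h)\le C\,E[a_0;\sigma_0\in I].
\]
The time integral of $E[a_0;\sigma_0\in I]$ is the expected number of jumps of column $0$ from heights in $I$. This proves the remaining bounds.
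\end{proof}

\section{Estimating Unit Growth}\label{s:unit}

We use three standard facts from \cite[Theorems 4.3.1, 6.3.8 and 6.3.9]{LL}. First, $G_0(y)=c_d|y|^{2-d}+O(|y|^{-d})$, with $c_3=1/(4\pi)$. Second, if $f$ is harmonic in a ball of radius $n$, its second differences near the centre are at most $Cn^{-2}\sup|f|$. Third, if $f$ is also nonnegative, its values on a concentric ball of radius $3n/4$ are comparable up to a constant (Harnack's inequality).

The Green function of the half-space is $G^+(y,v)=G_0(y-v)-G_0(y-\bar v)$, where $\bar v$ is the mirror image of $v$ in the ground. Write $\langle y\rangle=1+|y|$. Since $|y-\bar v|^2-|y-v|^2=4z(y)z(v)$, the asymptotics of $G_0$ give
\begin{equation}\label{e:half}
G^+(y,v)\le C\min\big\{\langle y-v\rangle^{2-d},\ z(y)z(v)\langle y-v\rangle^{-d}\big\}.
\end{equation}
The function $G(y,v)$ is the sum of $G^+(y,\cdot)$ over the periodic copies of $v$. By \eqref{e:half}, all copies but the nearest contribute at most $Cz(y)z(v)L^{-d}$. We take $L\ge20e^{dt}$ so large that
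\begin{equation}\label{e:L}
G(y,v)\le\Big(1+\frac1{2dt}\Big)G_0(y-v)
\quad\text{whenever } z(y),\,z(v),\,|y-v|\le4e^{dt}.
\end{equation}
We also have $G(v,v)\ge G^+(v,v)\ge\max\{\frac1{2d},\,G_0(0)-C/z(v)\}$, so that
\begin{equation}\label{e:diag}
\frac1{G(v,v)}\le\lambda+\frac C{z(v)}.
\end{equation}

\paragraph{Proof of Lemma~\ref{l:rates}.}
Let $G_S$ be the Green function with killing on $S$ as well, and let $n$ be a level above $S$. For $z(y)\le n$ we have $\sum_xG(y,(x,n))=z(y)$. By the strong Markov property, $\sum_xG_S(y,(x,n))=u_S(y)$. In particular $u_S\ge0$. A walk from $y$ stops at $v$ with probability $\sum_{w\sim v}G_S(y,w)$. Averaging over $y$ in level $n$ gives $a^S_v/N$, so the rate is $a_v^S$.

The function $z-u_S$ is bounded, vanishes on the ground, and has Laplacian $-\sum_va^S_v\mathbf 1_{\{v\}}$. This gives the formula in \eqref{e:rep}. Evaluating it at $v$ yields $a^S_vG(v,v)\le z(v)$, and we conclude with \eqref{e:diag}.
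\qed

\medskip
Running the same explorer with two absorbing sets $S'\subset S$ shows that $u_{S'}\ge u_S$, that $a^{S'}_v\ge a^S_v$ for $v\in S'$, and that
\begin{equation}\label{e:sum}
\sum_{v\in S'}\big(a^{S'}_v-a^S_v\big)\le\sum_{v\in S\setminus S'}a^S_v.
\end{equation}

\paragraph{Proof of Lemma~\ref{l:field}.}
Treating the cases $z\ge h/2$ and $z<h/2$ separately, \eqref{e:half} gives
\[
\frac{G^+((0,z),(x,h))}z\le C\min\Big\{\frac{\langle x\rangle^{2-d}}h,\ h\langle x\rangle^{-d}\Big\}.
\]
The right side has a bounded sum over $x\in\Z^{d-1}$. Hence $\sum_xk(x,h)\le C$.

Split the sum in \eqref{e:rep} as $V_1+V_2+V_3$, according to whether the tip has height at most $\Lambda$, in $(\Lambda,H']$, or above $H'$. At the tips of the first kind, $V_1\le z\le\Lambda$. By the maximum principle, $V_1\le\Lambda$ everywhere. By definition of $k$, at $(0,z)$ we have $V_2\le zW'$ and $V_2+V_3\le zW$. This proves \eqref{e:f1}.

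Let $\tilde u=z-V_3$. Then $0\le\tilde u\le z$ and $J(x)=\tilde u(x,1)$. The odd extension of $\tilde u$ across the ground is harmonic for $|z|\le H'$, where it is bounded by $H'$. Its second differences are therefore at most $C/H'$ for $|z|\le H'/2$. This gives the Lipschitz bound on $J$, and also $\tilde u(0,z)\ge zJ(0)-Cz^2/H'$, whence \eqref{e:f2}. Finally, $\sum_xG((x,1),v)=1$ for every tip $v$, so the average of $J$ is $1-N^{-1}\sum_{\sigma_x>H'}a_x$.
\qed

\paragraph{Proof of Lemma~\ref{l:inv}.}
Write $a_v=a_v^S$ and $a_v^{S\cup\{y\}}=a_v(1-q_v)$, with $q_v=0$ if $a_v=0$. Let $g_S(w)$ be the probability that a walk from $w$ hits $y$ before $T_S$. Then
\[
u_S-u_{S\cup\{y\}}=u_S(y)\,g_S=r\,G_S(\cdot,y).
\]
Hence $r=u_S(y)/G_S(y,y)$, and the lower bound on $r$ follows from $G_S\le G$ and \eqref{e:L}. Using also \eqref{e:sum},
\begin{equation}\label{e:q}
a_vq_v=u_S(y)\sum_{w\sim v}g_S(w),\qquad\sum_{v\in S}a_vq_v\le r.
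\end{equation}
In this notation, $\cR=\sum_va_v\big(-\log(1-q_v)-q_v\big)$.

\medskip\noindent\emph{Step 1: the $q_v$ stay away from $1$.}
Consider the sites of $y+\{-1,0,1\}^d$ which lie above the ground, other than $y$. They form a connected set with no tips, on which $u_{S\cup\{y\}}$ is harmonic and nonnegative. Its values there are comparable, and each is therefore at least $cr$. Since $u_S(y)\le Cr$, we get $u_S(y)g_S\le Cu_{S\cup\{y\}}$ at the neighbours of $y$. A walk must visit a neighbour of $y$ before $y$, so the inequality holds at every site other than $y$. Thus $q_v\le C(1-q_v)$, and
\begin{equation}\label{e:Rq}
\cR\le C\sum_va_vq_v^2\le Cr.
\end{equation}

\medskip\noindent\emph{Step 2: removing the tips near $y$.}
Let $B$ be a ball centred at $y$, and let $S'=S\setminus B$. Let $\Sigma$ be the outer boundary of a concentric ball whose radius is smaller by at least $2$. Suppose that
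\begin{equation}\label{e:theta}
u_{S'}(y)\,\frac{G(w,y)}{G(y,y)}\le\theta\,u_{S'}(w)\qquad\text{for all }w\in\Sigma.
\end{equation}
We claim that, for every $\varepsilon>0$,
\begin{equation}\label{e:weak}
\sum_{v:\ q_v>(1+\varepsilon)\theta}a_v\le\Big(1+\frac1\varepsilon\Big)\sum_{v\in S\cap B}a_v.
\end{equation}
Indeed, $g_{S'}\le G(\cdot,y)/G(y,y)$, so $u_{S'}(y)g_{S'}\le\theta u_{S'}$ on $\Sigma$. Stopping the walk on $\Sigma$ extends this to all sites outside $\Sigma$. Now $u_S\le u_{S'}$ and $g_S\le g_{S'}$, so \eqref{e:q} gives $a_vq_v\le\theta a_v^{S'}$ for $v\in S'$. If moreover $q_v>(1+\varepsilon)\theta$, then $\varepsilon a_v\le a_v^{S'}-a_v$. Sum over these $v$ using \eqref{e:sum}, and add the tips in $B$. This proves \eqref{e:weak}.

\medskip\noindent\emph{Step 3: proof of \eqref{e:R1}.}
Let $\rho_*$ be the largest power of $2$ not exceeding $Z/4$. For a power of two $\rho\le\rho_*$, take $B$ of radius $2\rho$ and $\Sigma$ of radius $\rho$. The function $u_{S'}$ is harmonic and nonnegative in $B$. By Harnack's inequality and \eqref{e:L}, condition \eqref{e:theta} holds with $\theta_\rho=C_1\rho^{2-d}$ once $\rho$ exceeds a constant. We enlarge $C_1$ so that $\theta_\rho\ge1$ for the remaining values of $\rho$. Then \eqref{e:weak} holds for all $\rho\le\rho_*$, trivially so for those values.

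Group the tips according to the interval $(2\theta_\rho,2\theta_{\rho/2}]$ which contains $q_v$. With $\varepsilon=1$ we obtain
\begin{equation}\label{e:large}
\sum_{v:\ q_v>2\theta_{\rho_*}}a_vq_v^2
\le C\sum_{\rho\le\rho_*}\rho^{4-2d}\sum_{v:\,|v-y|\le2\rho}a_v\le CD.
\end{equation}
By \eqref{e:q}, the other tips contribute at most $2\theta_{\rho_*}r\le CZ^{2-d}r$ to $\sum_va_vq_v^2$. With \eqref{e:Rq} this proves \eqref{e:R1}.

\medskip\noindent\emph{Step 4: proof of \eqref{e:R2}.}
If $d\ge4$, or if $\delta$ exceeds a fixed $\delta_0>0$, then \eqref{e:R2} follows from \eqref{e:R1}. So let $d=3$ and $\delta\le\delta_0$. Take $B$ of radius $3Z/4$ and $\Sigma$ of radius $Z/2$. The function $z-u_{S'}$ is harmonic and nonnegative in $B$, and at most $\delta Z$ at $y$. By Harnack's inequality, $u_{S'}\ge(\frac12-C\delta_0)Z-1$ on $\Sigma$, while $u_{S'}(y)\le Z$. By \eqref{e:L} and \eqref{e:diag}, for $w\in\Sigma$,
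\[
\frac{G(w,y)}{G(y,y)}\le(1+o(1))\frac{\lambda}{2\pi Z}\qquad\text{as }Z,t\to\infty.
\]
Recall that $\lambda\le6$, and note that $6/\pi<1.91$. If $\delta_0$ is small and $Z,t$ are large, \eqref{e:theta} thus holds with $\theta=1.92/Z$.

For small $q$ we have $-\log(1-q)-q\le0.505\,q^2$. By \eqref{e:q}, the tips with $q_v\le1.01\,\theta$ contribute to $\cR$ at most $0.505\cdot1.01\,\theta r\le0.98\,r/Z$. By \eqref{e:weak}, those with $1.01\,\theta<q_v\le2\theta_{\rho_*}$ contribute at most $CZ^{-2}\sum_{v\in S\cap B}a_v\le CD$. The rest are covered by \eqref{e:large}.
\qed

\section{Growing a Column}\label{s:col}

Fix $H$ as in \eqref{e:H} and a target height $Z^*\in[\ell^4,e^{dt}]$. Put
\[
Z_1=\lceil\ell^3\rceil,\qquad\mu=2\ell Z_1.
\]
We construct a pair $(\eta,Z)$, whose law is denoted by $Q$.

The process $\eta$ is the deposition process conditioned on the central block being empty. It ignores $Z$. The conditioning event has probability $(1-p)^{3^{d-1}}$. Hence, for nonnegative functionals $F$,
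\begin{equation}\label{e:cond}
E_Q[F(\eta)]\le C\,E[F(\sigma)].
\end{equation}
In this section and the next, $u_s,W_s,W'_s,J_s$ under $Q$ refer to $\eta(s)$. The quantities $r_s,\cR_s,\delta_s,D_s$ are those of Lemma~\ref{l:inv} for the tips of $\eta(s)$ and the site $y=(0,Z_s)$.

The height $Z$ of the \emph{tagged column} starts from $1$. It increases by one at rate $\mu$ until the time $\tau$ at which it reaches $Z_1$. Afterwards it increases at its natural rate $r_s$.

We say that the construction \emph{fails} at time $s$ in either of two cases:
\begin{itemize}
\item[(i)] $s<\tau$, and either $s\ge1/\ell$ or $u_s(0,Z_s)<1/(4d)$;
\item[(ii)] $s\ge\tau$ and $Z_s\le\ell\Lambda(s)$.
\end{itemize}
Let $\vartheta$ be a stopping time for $\eta$, to be chosen later. Let $\zeta$ be the minimum of $t$, $\vartheta$, the first failure time, and the first time at which $Z\ge Z^*$. Integrals from $\tau$ to $\zeta$ are zero if $\zeta<\tau$. Since $Z_s>\ell\Lambda(s)$ on $[\tau,\zeta)$,
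\begin{equation}\label{e:int}
\int_\tau^\zeta\frac{ds}{Z_s}\le\frac C{\ell^2}.
\end{equation}

\begin{proposition}\label{p:col}
\emph{(a)} There is an event $\cG$ with $Q(\cG^c)\le C/\ell$, on which there is no failure up to time $\zeta$ and
\[
\log Z_\zeta\ge\lambda\int_0^\zeta\frac{u_s(0,Z_s)}{Z_s}\,ds-C.
\]
\emph{(b)} We have $E_Q\int_\tau^\zeta(r_s/Z_s)\,ds\le\log Z^*+C$.

\smallskip\noindent
\emph{(c)} We have
\[
Q(Z_\zeta\ge Z^*)\,\log\frac{Z^*}{Ct}\le C\ell^3\log\ell+E_Q\int_\tau^\zeta\cR_s\,ds.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the initial lead.}
A Poisson clock of rate $\mu$ rings $Z_1$ times before time $1/\ell$, except with probability $C/Z_1$. Let $W^{(1)}_s$ be the sum $W$ of \eqref{e:W} with $\Lambda=1$. By \eqref{e:rep},
\[
\sup_{s\le1/\ell}W_s^{(1)}\le C\sum_x\sum_{h\ge2}h\,k(x,h)\,\mathbf 1\{\eta_x(1/\ell)\ge h\}.
\]
By \eqref{e:cond} and Lemmas~\ref{l:field} and~\ref{l:yule}, the right side has mean at most $C/\ell$. When $W_s^{(1)}\le1/4$, inequality \eqref{e:f1} gives $u_s(0,z)\ge1/2$ for all $z\ge2$. Harmonicity at $(0,1)$ then gives $u_s(0,1)\ge1/(4d)$. So a failure of type (i) has probability at most $C/\ell$.

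\medskip\noindent\emph{Step 2: staying ahead.}
For $\tau\le s\le\zeta$, write
\begin{equation}\label{e:mart}
\log Z_s=\log Z_1+\int_\tau^sr_{s'}\log\Big(1+\frac1{Z_{s'}}\Big)\,ds'+M_s,
\end{equation}
where $M$ is a martingale started from $0$. Since $r\le CZ$, the integrand differs from $r/Z$ by at most $C/Z$. Taking expectations and using \eqref{e:int} proves (b). The same bounds give $E_QM_\zeta^2\le C/\ell^2$.

Let $\cG$ be the event that there is no failure of type (i) up to $\zeta$, that $\sup_{s\le\zeta}|M_s|\le1$, and that $\int_0^{s_0}W_s\,ds\le1$. By Step 1, Doob's inequality and Lemma~\ref{l:tall}, we have $Q(\cG^c)\le C/\ell$. Lemma~\ref{l:inv} gives $r/Z\ge\lambda u/Z-1/t$. Therefore, on $\cG$ and for $\tau\le s\le\zeta$,
\begin{equation}\label{e:grow}
\log Z_s\ge\log Z_1+\lambda\int_\tau^s\frac{u_{s'}(0,Z_{s'})}{Z_{s'}}\,ds'-C.
\end{equation}
On $\cG$ we have $\min(\tau,\zeta)\le1/\ell$, and always $u\le Z$. The inequality in (a) follows.

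It remains to exclude a failure of type (ii) on $\cG$. On $[\tau,\zeta)$, inequality \eqref{e:f1} gives $u/Z\ge1-1/\ell-W$. For $\tau\le s\le\min(s_0,\zeta)$, the integral in \eqref{e:grow} is thus at least
\[
s-\frac1\ell-\frac{s_0}\ell-1\ge s-C.
\]
So $Z_s\ge c\ell^3e^{\lambda s}$, which exceeds $\ell\Lambda(s)$ because $\ell$ is large. After $s_0$ the level $\Lambda$ is constant and $Z$ does not decrease. This proves (a).

\medskip\noindent\emph{Step 3: the cost.}
Let $P^*$ be the law of the true process, conditioned on the origin being the only seed in the central block. Under $P^*$, write $Z$ for $\sigma_0$ and $\eta$ for the other columns. The laws $Q$ and $P^*$ agree at time $0$. Under $P^*$ the column $Z$ jumps at rate $r_s$, and a tip $v$ of $\eta$ jumps at rate $a_v^{S\cup\{y\}}$ instead of $a_v^S$.

By Girsanov's formula for jump processes \cite[Appendix 1]{KL}, the relative entropy of $Q$ with respect to $P^*$, up to time $\zeta$, is
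\[
\mathrm{Ent}=E_Q\int_0^\zeta\Big(\cR_s+\mathbf 1_{\{s<\tau\}}\Psi(\mu,r_s)\Big)\,ds.
\]
Before $\min(\tau,\zeta)\le1/\ell$ we have $c\le r_s\le CZ_1$ and $\cR_s\le CZ_1$. This period contributes at most $C\ell^3\log\ell$.

For any event $F$ determined by time $\zeta$, the entropy inequality states that $Q(F)\log(1/P^*(F))\le\mathrm{Ent}+\log2$. Take $F=\{Z_\zeta\ge Z^*\}$. Since $E\sigma_0(t)\le1+t$ and the conditioning event has probability at least $c$, we have $P^*(F)\le Ct/Z^*$. This proves (c).
\end{proof}

On $[\tau,\zeta)$, a tip within distance $3Z_s/4$ of $(0,Z_s)$ has height at least $Z_s/4>\Lambda(s)$. Hence
\begin{equation}\label{e:D}
D_s\le\sum_{x\text{ tall},\ 2\le|x|\le Z^*}a_x\,|x|^{4-2d}.
\end{equation}
The right side depends only on $\eta(s)$.

\section{Proof of Theorems \ref{t:main} and \ref{t:three}}\label{s:proof}

Theorem~\ref{t:main} follows by iterating the next statement.

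\begin{proposition}\label{p:rec}
Let $d\ge4$. There are $\beta<1$ and $C$ such that, if $H\ge t^{2d}$ and $\ell=\log H\le t^{1/6}$, then
\[
K_t(H)\le\beta\,K_t\big(\exp(\ell^6)\big)+\frac{Ct}\ell.
\]
\end{proposition}

\begin{proof}
Take $Z^*=\exp(\ell^5)$ and $H'=\exp(\ell^6)$. Let $\vartheta$ be the time at which the integral of the right side of \eqref{e:D} reaches $1$.

\medskip\noindent\emph{Step 1: $\vartheta$ is rarely reached.}
By Lemma~\ref{l:tall} and \eqref{e:cond}, the probability that some column with $|x|\le t^2$ is tall before time $t$ is at most $Ct^{2(d-1)}\,t/H\le C/t$. Each column makes on average at most $Ct$ jumps. So the columns with $|x|>t^2$ contribute to the integral, in expectation, at most
\[
Ct\sum_{|x|>t^2}|x|^{4-2d}\le\frac Ct.
\]
Here we used $d\ge4$. Thus $Q(\vartheta\le t)\le C/t$.

\medskip\noindent\emph{Step 2: the tagged column rarely reaches $Z^*$.}
By \eqref{e:R1}, $\cR_s\le C/Z_s+CD_s$. By \eqref{e:int} and the choice of $\vartheta$, we get $\int_\tau^\zeta\cR_s\,ds\le C$. Proposition~\ref{p:col}(c) now gives
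\[
Q(Z_\zeta\ge Z^*)\le\frac{C\ell^3\log\ell}{\ell^5}\le\frac C\ell.
\]
Together with Step 1, this shows that the event $\cG\cap\{\zeta=t\}$ has probability at least $1-C/\ell$. On this event, Proposition~\ref{p:col}(a) gives
\[
\int_0^t\frac{u_s(0,Z_s)}{Z_s}\,ds\le C\ell^5\le\frac{Ct}\ell.
\]

\medskip\noindent\emph{Step 3: the screening comes from heights between $H$ and $H'$.}
On the same event, \eqref{e:f2} gives $J_s(0)\le u_s(0,Z_s)/Z_s+C/\ell+W'_s$ for $\tau\le s<t$. Before $\tau$, and off the event, we use $J\le1$. Taking expectations and applying Lemma~\ref{l:tall},
\begin{equation}\label{e:J1}
E_Q\int_0^tJ_s(0)\,ds\le C\big(K_t(H')-K_t(H)\big)+\frac{Ct}\ell.
\end{equation}

\medskip\noindent\emph{Step 4: removing the conditioning.}
Return to the unconditioned process. Let $I_x$ be the indicator that the block of radius one around $x$ is empty, and let $m=EI_0$. Let $\bar I$ be the average of $I_x$ over $|x|\le t^2$. The $I_x$ have a finite range of dependence, so $E|\bar I-m|\le C/t^2$. By translation invariance and the Lipschitz bound on $J$,
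\[
E[J_s(0)I_0]=E[J_s(0)\bar I\,]+O(t^2/H')=m\,E[J_s(0)]+O(1/t).
\]
The left side is $m\,E_Q[J_s(0)]$. By Lemma~\ref{l:field}, $\int_0^tE[J_s(0)]\,ds=K_t(H')$. So \eqref{e:J1} becomes
\[
K_t(H')\le C_2\big(K_t(H')-K_t(H)\big)+\frac{Ct}\ell,
\]
where we may take $C_2\ge2$. This is the claim, with $\beta=1-1/C_2$.
\end{proof}

\paragraph{Proof of Theorem~\ref{t:main}.}
As $K_t$ is increasing, we may assume $H\ge t^{2d}$. We may also assume $\ell=\log H\le t$, since otherwise the bound is trivial. Let $n\ge0$ be the largest integer with $\ell^{6^n}\le t$. Apply Proposition~\ref{p:rec} to the heights $\exp(\ell^{6^j})$ for $0\le j<n$, and use $K_t\le t$ at the last step. We get
\[
K_t(H)\le\beta^nt+\frac{Ct}\ell.
\]
Put $\chi=\log(1/\beta)/\log6$, which is at most $1$ because $\beta\ge1/2$. Since $6^{n+1}>\log t/\log\ell$, we have $\beta^n\le2(\log\ell/\log t)^\chi$. Finally, $1/\ell\le1/\log t\le(\log\ell/\log t)^\chi$.
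\qed

\paragraph{Proof of Theorem~\ref{t:three}.}
Take $H=\exp(t^{1/4})$, $Z^*=e^{\lambda t/2}$ and $\vartheta=t$. Suppose that $t-K_t(H)\le\varepsilon$, for a small constant $\varepsilon$ to be chosen. Below, $o(\cdot)$ refers to $t\to\infty$. By Lemma~\ref{l:tall}, \eqref{e:cond} and \eqref{e:D},
\[
E_Q\int_0^tW_s\,ds\le C\varepsilon+o(1),
\]
\[
E_Q\int_\tau^\zeta D_s\,ds\le C(\varepsilon+o(1))\sum_{2\le|x|\le Z^*}|x|^{4-2d}\le C\varepsilon t+o(t).
\]

We first check that the tagged column reaches $Z^*$. With probability $1-o(1)$, the event $\cG$ holds and $\int_0^tW_s\,ds\le t/4$. Suppose that, in addition, $Z_\zeta<Z^*$. Then $\zeta=t$, and Proposition~\ref{p:col}(a) with \eqref{e:f1} gives $\log Z_t\ge\frac34\lambda t-o(t)$, a contradiction. So $Q(Z_\zeta\ge Z^*)=1-o(1)$.

Next we bound the cost. On $[\tau,\zeta)$ we have $\delta_s\le1/\ell+W_s$ and $r_s/Z_s\le C$. By \eqref{e:R2} and Proposition~\ref{p:col}(b),
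\[
E_Q\int_\tau^\zeta\cR_s\,ds\le0.98\log Z^*+C\varepsilon t+o(t).
\]
Since $\ell^3\log\ell=o(t)$, Proposition~\ref{p:col}(c) yields
\[
\frac{\lambda t}2\le0.98\,\frac{\lambda t}2+C\varepsilon t+o(t).
\]
This is impossible if $\varepsilon$ is small and $t$ is large. Hence $t-K_t(H)>\varepsilon$, which is the first assertion.

By Proposition~\ref{p:upper}, on average at least $\varepsilon/2$ explorers per site stop at heights in $(H,e^{2\lambda t}]$. This range is covered by at most $Ct$ intervals $[z,2z)$ with $z\ge H$, so one of them receives at least $c/t$ explorers per site. A column collects at most $z+1$ explorers in $[z,2z)$, and none unless it reaches height $z$. Thus $P(\sigma_0(t)\ge z)\ge c/(tz)$. The upper bound is Markov's inequality.
\qed

\begin{thebibliography}{99}
\bibitem{ACSS} A.~Asselah, E.N.M.~Cirillo, B.~Scoppola, E.~Scoppola, On diffusion limited deposition, arXiv:1505.03892 (2015).
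\bibitem{BNW} R.~Ball, M.~Nauenberg, T.A.~Witten, Diffusion-controlled aggregation in the continuum approximation, \emph{Phys. Rev. A} 29 (1984), 2017.
\bibitem{BPP} M.T.~Barlow, R.~Pemantle, E.A.~Perkins, Diffusion-limited aggregation on a tree, \emph{Probab. Theory Related Fields} 107 (1997), 1--60.
\bibitem{BY} I.~Benjamini, A.~Yadin, Diffusion limited aggregation on a cylinder, \emph{Comm. Math. Phys.} 279 (2008), 187--223.
\bibitem{CM} L.~Carleson, N.~Makarov, Laplacian path models, \emph{J. Anal. Math.} 87 (2002), 103--150.
\bibitem{C} M.E.~Cates, Diffusion-limited aggregation without branching in the continuum approximation, \emph{Phys. Rev. A} 34 (1986), 5007.
\bibitem{DJ} A.~Dembo, M.~Junge, Diffusion-limited aggregation: boundary, vacancies, and shape exclusion, arXiv:2610.37625 (2026).
\bibitem{K1} H.~Kesten, How long are the arms in DLA?, \emph{J. Phys. A} 20 (1987), L29--L33.
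\bibitem{K2} H.~Kesten, Upper bounds for the growth rate of DLA, \emph{Physica A} 168 (1990), 529--535.
\bibitem{KL} C.~Kipnis, C.~Landim, \emph{Scaling Limits of Interacting Particle Systems}, Springer, 1999.
\bibitem{KKMF} J.~Krug, K.~Kassner, P.~Meakin, F.~Family, Laplacian needle growth, \emph{Europhys. Lett.} 24 (1993), 527.
\bibitem{LL} G.F.~Lawler, V.~Limic, \emph{Random Walk: A Modern Introduction}, Cambridge University Press, 2010.
\bibitem{LPP} R.~Lyons, R.~Pemantle, Y.~Peres, Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes, \emph{Ann. Probab.} 23 (1995), 1125--1138.
\bibitem{MPV} M.~M\'ezard, G.~Parisi, M.A.~Virasoro, \emph{Spin Glass Theory and Beyond}, World Scientific, 1987.
\bibitem{R} G.~Rossi, Diffusion-limited aggregation without branching, \emph{Phys. Rev. A} 34 (1986), 3543.
\bibitem{WS} T.A.~Witten, L.M.~Sander, Diffusion-limited aggregation, a kinetic critical phenomenon, \emph{Phys. Rev. Lett.} 47 (1981), 1400--1403.
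\end{thebibliography}

\end{document}
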